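\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\Rbar}{\overline{\mathcal R}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Effbar}{\overline{\operatorname{Eff}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\e}{\mathbf e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
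\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Kummer fibrations and Prym curves]{Kummer fibrations and the birational geometry of moduli of Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space $\Rbar_4$ of stable Prym curves of genus four, a finite cover of $\Mbar_4$, has a non-polyhedral pseudo-effective cone and an effective cone that is not closed. Both failures occur at a theta class coming from the universal Kummer threefold. We obtain the same result for compactified universal Picard varieties in every genus $g\geq3$, and find the exponent that governs the vanishing of Siegel--Jacobi forms at the cusp.
\end{abstract}

\maketitle

\section{Introduction}

An \'etale double cover of a complex curve $C$ of genus four can be presented in several ways. It is a point of order two in the Jacobian, which exhibits the moduli space $\cR_4$ as a cover of $\cM_4$ of degree $255$. For general $C$ it is also a four-nodal cubic surface through the canonical curve, a description Catanese used to prove that $\cR_4$ is rational~\cite{Cat}. The trigonal construction of Recillas~\cite{Rec74,Rec93} gives a third presentation, as an abelian threefold with a point chosen up to sign. This last one supplies $\cR_4$ with transcendental coordinates, a period matrix and a vector in $\CC^3$, in which divisors are cut out by Jacobi forms. In this paper we use these coordinates to study divisors on the compactification $\Rbar_4$ by stable Prym curves.

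The pseudo-effective cone $\Effbar(X)$ of a projective variety is the closure in $N^1(X)$ of the cone $\Eff(X)$ spanned by effective divisors. For moduli spaces of curves its study began with the computation of Kodaira dimensions, by Harris and Mumford for $\Mbar_g$~\cite{HM82} and later by Farkas and Ludwig for $\Rbar_g$~\cite{FL}. The first structural question is whether the cone is polyhedral, as it must be on a Mori Dream Space~\cite{HK}.

With enough marked points the answer is negative. Chen and Coskun~\cite{CC} showed this for $\Mbar_{1,n}$ with $n\geq3$, and Mullane~\cite{Mul21} for $\Mbar_{g,n}$ with $g\geq2$ and $n\geq2$. In genus zero it was shown by Castravet, Laface, Tevelev and Ugaglia for $n\geq10$~\cite{CLTU}, by Mullane for $n\geq8$~\cite{Mul25}, and most recently by Braun for $n=7$~\cite{Bra}. The labels on the points matter here: in genus zero and one the effective cone of $\Mbar_{g,n}/S_n$ is spanned by boundary divisors~\cite{KM,CC}.

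Without marked points, the question is open for $\Mbar_g$ with $g\geq4$. To our knowledge, it has also been open whether any level structure on unpointed curves of genus at least three gives a non-polyhedral cone. We settle this second question, using the simplest level structure there is. The case of $\Mbar_g$ itself is not decided by our argument.

Our approach is through the universal Kummer variety $p:\cK_g\to\cA_g$ over the moduli space of principally polarised abelian varieties. It carries a theta class $\Theta$, which is ample on the fibres and trivial along torsion sections. The following criterion makes this class a point at which the pseudo-effective cone fails to be polyhedral.

\begin{theorem}\label{thm:criterion}
Let $g\geq2$, let $Z$ be either $\cA_g$ or the closure in $\cA_g$ of the Jacobian locus, and put $\cK_Z=p^{-1}(Z)$. Let $X$ be a normal $\QQ$-factorial projective variety with a rational map $f:X\dashrightarrow\cK_Z$ such that
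\begin{enumerate}
\item $f$ restricts to a proper surjective morphism $U\to V$ between Zariski open subsets, where $\cK_Z\setminus V$ has codimension at least two;
\item $p\circ f$ sends some prime divisor $B\subset X$ into the boundary of the Satake compactification.
\end{enumerate}
Then $\Effbar(X)$ is not polyhedral and $\Eff(X)$ is not closed.
\end{theorem}

The proof has two halves. Determinants of theta functions give a sequence of effective divisors which forces every moving curve class orthogonal to $\Theta$ to be orthogonal to $B$. If the cone were polyhedral, $\Theta-\varepsilon B$ would therefore be pseudo-effective for some $\varepsilon>0$. We exclude this by showing that $\Theta$ has essentially only one semipositive metric.

For Prym curves, condition (1) asks that no divisor of $\cK_3$ is lost in passing to $\Rbar_4$.

\begin{theorem}\label{thm:contraction}
The inverse of the Recillas map $\Rbar_4\dashrightarrow\cK_3$ is an open immersion outside a closed subset of $\cK_3$ of codimension at least two.
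\end{theorem}

Together these give our main result.

\begin{theorem}\label{thm:main}
$\Effbar(\Rbar_4)$ is not polyhedral and $\Eff(\Rbar_4)$ is not closed.
\end{theorem}

Non-polyhedrality passes to finite covers.

\begin{corollary}\label{cor:level}
A normal projective variety with a finite surjective morphism to $\Rbar_4$ has a non-polyhedral pseudo-effective cone, and so is not a Mori Dream Space. This includes the moduli spaces of stable curves of genus four with a full level $\ell$ structure for every even $\ell$.
\end{corollary}

The criterion applies in higher genus to the universal Picard variety, compactified by Caporaso~\cite{Cap94} as $\overline P_{d,g}$, and to curves with unlabelled points.

\begin{theorem}\label{thm:picard}
Let $g\geq3$. Let $X$ be $\overline P_{d,g}$ with $\gcd(d-g+1,2g-2)=1$, or a projective resolution of $\overline P_{d,g}$ for any $d$, or $\Mbar_{g,n}/S_n$ with $n\geq g$. Then $\Effbar(X)$ is not polyhedral and $\Eff(X)$ is not closed.
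\end{theorem}

The closest earlier result on the universal abelian variety is due to Botero, Burgos Gil, Holmes and de Jong~\cite{BBHJ}, who proved that rings of Jacobi forms with a fixed positive ratio of weight to index are not finitely generated. Those rings belong to big classes, whereas polyhedrality concerns the boundary of the cone.

The divisors used in the proof turn out to be close to optimal. Write $\ord F$ for the order of vanishing at the cusp of a Jacobi form of degree $g$ (Definition~\ref{def:ord}), and set
\[
\beta_g(x)=\sup\Big\{\frac{\ord F}{k}\ \Big|\ F\neq0\text{ of weight }k>0\text{ and index }m\leq xk\Big\}.
\]
Bounds on the order of vanishing for $g=1$ were given by Li and Wang~\cite{LW}. In the last part of the paper we find the growth exponent in all higher degrees.

\begin{theorem}\label{thm:order}
For $g\geq2$ and $\varepsilon>0$ there are positive constants $c_g$ and $C_{g,\varepsilon}$ such that, for all $x\geq1$,
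\[
c_g\,x^{\frac1{2g+1}}\leq\beta_g(x)\leq C_{g,\varepsilon}\,x^{\frac1{2g+1}+\varepsilon}.
\]
\end{theorem}

In \S\ref{sec:jacobi} we recall Jacobi forms and construct the determinants. In \S\ref{sec:metrics} we extend the theta class to $X$ and prove Theorem~\ref{thm:criterion}. In \S\ref{sec:prym} we compare $\Rbar_4$ with $\cK_3$. The remaining statements are proved in \S\ref{sec:cone}.

\section{Kummer varieties and Jacobi forms}\label{sec:jacobi}

Throughout, $g\geq2$ and $\e(x)=\exp(2\pi ix)$. For $\tau$ in the Siegel upper half space $\HH_g$ we write $Y=\im\tau$ and $A_\tau=\CC^g/(\tau\ZZ^g+\ZZ^g)$. The \emph{universal Kummer variety} $\cK_g$ is the quotient of $\HH_g\times\CC^g$ by the Jacobi group $\Sp_{2g}(\ZZ)\ltimes\ZZ^{2g}$. It is a normal quasi-projective variety, and $p:\cK_g\to\cA_g$ is projective with fibres $A_\tau/\operatorname{Aut}(A_\tau)$, where automorphisms preserve the polarisation. We refer to \cite{Zie,BBHJ} for the facts recalled next.

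A \emph{Jacobi form} of weight $k$ and index $m$ is a holomorphic function $F$ on $\HH_g\times\CC^g$ satisfying
\begin{align*}
F\big(\gamma\tau,((\mathsf C\tau+\mathsf D)^t)^{-1}z\big)&=\det(\mathsf C\tau+\mathsf D)^k\,\e\big(m\,z^t(\mathsf C\tau+\mathsf D)^{-1}\mathsf Cz\big)F(\tau,z),\\
F(\tau,z+\tau a+b)&=\e\big(-m(a^t\tau a+2a^tz)\big)F(\tau,z)
\end{align*}
for $\gamma=\left(\begin{smallmatrix}*&*\\ \mathsf C&\mathsf D\end{smallmatrix}\right)\in\Sp_{2g}(\ZZ)$ and $a,b\in\ZZ^g$. Such a form is an algebraic section of $k\lambda+m\Theta$, where $\lambda$ and $\Theta$ are $\QQ$-line bundles on $\cK_g$ and $\Theta$ is $p$-ample. These bundles carry continuous metrics, given by the invariant norm
\[
\|F\|=|F|\,(\det Y)^{k/2}\exp(-m\psi),\qquad \psi=2\pi\,(\im z)^tY^{-1}(\im z).
\]

There is a normally convergent expansion $F=\sum c(T,r)\,\e(\tr(T\tau)+r^tz)$ over half-integral symmetric matrices $T$ and $r\in\ZZ^g$. By the Koecher principle, if $c(T,r)\neq0$ then
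\[
T_a:=T+\tfrac12(ra^t+ar^t)+m\,aa^t
\]
is positive semidefinite for every $a\in\RR^g$. For $a\in\RR^g$ and $b\in\CC^g$ we have
\begin{equation}\label{eq:fourier}
F(\tau,\tau a+b)\,\e(m\,a^t\tau a)=\sum c(T,r)\,\e(r^tb)\,\e(\tr(T_a\tau)).
\end{equation}
When $b$ is real, the absolute value of \eqref{eq:fourier} is $(\det Y)^{-k/2}\|F\|(\tau,\tau a+b)$.

\begin{definition}\label{def:ord}
The \emph{order at the cusp} of a non-zero Jacobi form is $\ord F=\min\{T_{11}\mid c(T,r)\neq0\}$.
\end{definition}

By invariance under $\operatorname{GL}_g(\ZZ)$, we have $v^tTv\geq\ord F$ whenever $c(T,r)\neq0$ and $v\in\ZZ^g$ is primitive.

To obtain forms whose order is large compared with their weight, we evaluate a basis of theta functions at multiples of a point and take the determinant. Such interpolation determinants are familiar from transcendence theory~\cite{Lau}. Their non-vanishing rests on a special case of the zero estimates of Masser--W\"ustholz and Philippon~\cite{MW,Phi}, whose proof we recall.

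\begin{lemma}\label{lem:zero}
Let $(A,L)$ be a principally polarised abelian variety of dimension $g$ and let $z\in A$ generate a Zariski dense subgroup. Let $n\geq1$ and $d=g!\,(2n+2)^g$. Then no divisor $D\in|L^{2n}|$ contains all of $0,z,2z,\dots,gd\,z$.
\end{lemma}

\begin{proof}
Suppose that $D$ does, and put $W_j=\bigcap_{0\leq i\leq jd}(D-iz)$ for $0\leq j\leq g$. These $g+1$ nested sets contain $0$ and have dimension less than $g$, so $\dim W_j=\dim W_{j+1}$ for some $j$. Let $W$ be a component of $W_{j+1}$ of this dimension. Then $W,W+z,\dots,W+dz$ are components of $W_j$. They are distinct, because every non-zero multiple of $z$ generates a dense subgroup.

For any translate $D'$ of $D$, the bundle $L^{2n+2}(-D')$ is the square of an ample bundle and so is base point free. Hence $W_j$ is, as a set, a linear section of $A$ in its embedding by $L^{2n+2}$. This embedding has degree $d$, so $W_j$ has at most $d$ components by B\'ezout's theorem, a contradiction.
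\end{proof}

\begin{proposition}\label{prop:det}
Let $z_*$ generate a Zariski dense subgroup of $A_{\tau_*}$. For each $n\geq1$ there is a Jacobi form $\Phi_n$ with $\Phi_n(\tau_*,z_*)\neq0$ whose weight $k$ and index $m$ satisfy
\[
k=(2n)^g,\qquad \frac{\ord\Phi_n}{k}\geq\frac n6,\qquad c\,n^{2g+1}\leq\frac mk\leq C\,n^{2g+1},
\]
where $c,C>0$ depend only on $g$.
\end{proposition}

\begin{proof}
Put $k=(2n)^g$. The $k$ functions
\[
\theta_\mu(\tau,z)=\sum_{r\equiv\mu\bmod 2n}\e\Big(\frac{r^t\tau r}{4n}+r^tz\Big),\qquad\mu\in(\ZZ/2n)^g,
\]
form a basis of the sections of $L^{2n}$ on $A_\tau$, for $L$ a symmetric principal polarisation. By Lemma~\ref{lem:zero} there are distinct integers $0\leq l_1,\dots,l_k\leq g\cdot g!\,(2n+2)^g$ such that
\[
\Delta(\tau,z)=\det\big(\theta_\mu(\tau,l_jz)\big)_{\mu,j}
\]
does not vanish at $(\tau_*,z_*)$.

The vector $(\theta_\mu)$ transforms with weight $\frac12$ and index $n$, up to a constant matrix for each $\gamma\in\Sp_{2g}(\ZZ)$. Hence $\Delta$ transforms with weight $k/2$ and index $n\sum l_j^2$, up to a character of $\Sp_{2g}(\ZZ)$. For $g\geq2$ such a character has order at most two, so $\Phi_n=\Delta^2$ is a Jacobi form of weight $k$ and index $m=2n\sum l_j^2$. The sum $\sum l_j^2$ lies between two positive constant multiples of $k^3$, which gives the bounds on $m/k$.

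Each term of the determinant has one factor from each row. The exponent of $\e(\tau_{11})$ in any term is therefore at least
\[
(2n)^{g-1}\sum_{-n<r\leq n}\frac{r^2}{4n}=(2n)^{g-1}\,\frac{2n^2+1}{12}\geq\frac{nk}{12},
\]
and $\ord\Phi_n\geq nk/6$.
\end{proof}

\section{Singular metrics and birational geometry}\label{sec:metrics}

In this section $Z,X,f,U,V$ and $B$ are as in Theorem~\ref{thm:criterion}. All Jacobi forms considered are assumed not to vanish identically on the irreducible variety $\cK_Z$.

\subsection{Extending the theta class}

We first recall the standard description of a degenerating abelian variety with a section.

\begin{lemma}\label{lem:local}
Let $E\subset X$ be a prime divisor with local equation $t$ at a general point. After a base change $t=s^\ell$, the map $f$ is given near this point by
\[
\tau=\frac{\log s}{2\pi i}\,M+\tau_0,\qquad z=\tau a+z_0.
\]
Here $M$ is an integral positive semidefinite symmetric matrix, $a\in\QQ^g$, the functions $\tau_0$ and $z_0$ are holomorphic across $s=0$, and $Y^{-1}$ is bounded. If $E=B$ then $M\neq0$.
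\end{lemma}

\begin{proof}
Over a finite extension of $\CC(X)$, the map $f$ is given by a principally polarised abelian variety with a rational point $P$. After a further extension, the abelian variety extends to a semi-abelian scheme $G$ near the generic point of a divisor over $E$, by semistable reduction~\cite{FC}. The component group of the N\'eron model is finite, so some multiple $NP$ with $N\geq1$ extends to a section of $G$.

Choose a symplectic basis of the period lattice, one Lagrangian half of which spans a sublattice containing the vanishing cycles. This half is monodromy invariant and trivialises $\operatorname{Lie}G$ across $s=0$. By the nilpotent orbit theorem the period matrix has the stated form, with $\im\tau_0$ positive definite on $\ker M$. Hence $Y^{-1}$ is bounded. Lifting $NP$ locally to $\operatorname{Lie}G$ shows that $Nz$ differs from a holomorphic function by a period, which gives the form of $z$. Finally, if $M=0$ then $\tau$ has a limit in $\HH_g$, so $E$ is not sent to the Satake boundary.
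\end{proof}

Let $F$ be a Jacobi form and let $N$ be a denominator of $a$. Substitute Lemma~\ref{lem:local} into \eqref{eq:fourier}, with $b=z_0$. Each term becomes a holomorphic function times $s^{\tr(T_aM)}$, and the exponent lies in $N^{-2}\ZZ_{\geq0}$. By the maximum principle the sum is holomorphic in $s^{1/N^2}$ and the remaining coordinates. Further, $\psi=2\pi a^tYa+O(1)$ because $Y^{-1}$ is bounded. Hence near a general point of $E$,
\begin{equation}\label{eq:growth}
\log\|F\|=\ord_E(F)\log|t|+\tfrac k2\log\det Y+O(1)
\end{equation}
for a rational number $\ord_E(F)\geq0$. As $\log\det Y=o(\log|t|)$, this number is determined by $\|F\|$ and is additive in $F$. When $E$ meets $U$, it is the usual order of vanishing of $f^*F$.

We obtain an effective $\QQ$-divisor $\dv F=\sum_E\ord_E(F)E$ on $X$.

\begin{definition}
Fix Jacobi forms $F_0$ and $F_1$ of the same weight $k_0>0$ and of indices $0$ and $m_1>0$. Put
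\[
\lambda_X=\frac1{k_0}\dv F_0,\qquad\Theta_X=\frac1{m_1}(\dv F_1-\dv F_0).
\]
\end{definition}

The rational section $F_1/F_0$ identifies $\Theta_X|_U$ with $f^*\Theta$. If $F$ has weight $k$ and index $m$, then a Laurent monomial in $F,F_0,F_1$ of weight and index zero is a rational function whose absolute value is its norm. Hence $\dv F\sim_\QQ k\lambda_X+m\Theta_X$.

\begin{proposition}\label{prop:effective}
There are $\kappa>0$ and positive numbers $x_n$ with $x_n/n\to\infty$ such that
\[
\lambda_X+x_n\Theta_X-\kappa nB\in\Eff(X)\qquad\text{for all }n\geq1.
\]
In particular, $\Theta_X$ is pseudo-effective.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:local} to $B$ and choose $N\geq1$ with $Na\in\ZZ^g$. Take $\Phi_n$ from Proposition~\ref{prop:det} with $[A_{\tau_*}]\in Z$, and let $k$ and $m$ be its weight and index. Then $F(\tau,z)=\Phi_n(\tau,Nz)$ has weight $k$ and index $N^2m$, and does not vanish identically on $\cK_Z$.

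Near a general point of $B$, invariance of the norm gives $\|F\|(\tau,z)=\|\Phi_n\|(\tau,Nz_0)$. Hence $\ell\ord_B(F)\geq\min\tr(TM)$, where $T$ runs over the matrices occurring in $\Phi_n$. Since $M\neq0$, its image contains a primitive integral vector $v$, and $M\geq\kappa'vv^t$ for some $\kappa'>0$. Therefore
\[
\tr(TM)\geq\kappa'\,v^tTv\geq\kappa'\ord\Phi_n\geq\kappa'nk/6.
\]
The divisor $\frac1k\dv F$ now gives the first claim, with $x_n=N^2m/k$ and $\kappa=\kappa'/(6\ell)$. Dividing by $x_n$ and letting $n\to\infty$ gives the second.
\end{proof}

\subsection{Rigidity}

Take a component of the preimage of $Z$ in the fine moduli space $\cA_g(3)$ of abelian varieties with level three structure, and let $S$ be the smooth locus of its normalisation. Let $\cX\to S$ be the universal abelian scheme. We need two properties of $S$.

First, the monodromy group has finite index in $\Sp_{2g}(\ZZ)$. For the Jacobian locus this holds because the mapping class group surjects onto $\Sp_{2g}(\ZZ)$.

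Second, every plurisubharmonic function on $S$ is constant. Indeed, the Satake boundary of $Z$ has codimension at least two, so $S$ is the complement of a subset of codimension at least two in a normal projective variety. Any two points of $S$ then lie on a connected complete curve in $S$.

We call a function $u$ on an open subset of $\cX$ \emph{$\psi$-plurisubharmonic} if $u+\psi$ is plurisubharmonic, and nowhere locally identically $-\infty$, in local coordinates $(\tau,z)$. The next lemma uses the Betti foliation, along which $\psi$ is pluriharmonic~\cite{Mok}. In the terminology of~\cite{SSV}, it says that $\Theta$ is a rigid class.

\begin{lemma}\label{lem:rigid}
Every $\psi$-plurisubharmonic function $u$ on $\cX$ is constant.
\end{lemma}

\begin{proof}
Write $z=\tau a+b$ with $a,b$ real. This identifies the pullback of $\cX$ to the universal cover $\widetilde S$ with $\widetilde S\times\mathbb T$, where $\mathbb T=\RR^{2g}/\ZZ^{2g}$. Each leaf $\widetilde S\times\{w\}$ is a complex submanifold on which $\psi=2\pi a^tYa$ is pluriharmonic. Hence the restriction $h_w$ of $\exp u$ to the leaf is plurisubharmonic, and so is $h_w^2$.

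These functions are non-negative and locally bounded uniformly in $w$. It follows that $\int_{\mathbb T}h_w\,dw$ and $\int_{\mathbb T}h_w^2\,dw$ are plurisubharmonic. They descend to $S$, so they are constant.

Fix a coordinate ball in $\widetilde S$ with centre $o$. The mean value inequalities for $h_w$ and $h_w^2$ become equalities after integration over $\mathbb T$. So for almost every $w$ their means on the ball are $h_w(o)$ and $h_w(o)^2$. Then $h_w$ has variance zero and is constant almost everywhere on the ball. Covering the connected space $\widetilde S$ by countably many balls, we find that $\exp u$ agrees almost everywhere with a monodromy invariant function in $L^\infty(\mathbb T)$.

The Fourier coefficients of this function are square summable and constant on monodromy orbits. Every non-zero orbit in $\ZZ^{2g}$ is infinite, so the function is constant. Two plurisubharmonic functions that agree almost everywhere are equal, and $\psi$ is plurisubharmonic. Hence $u$ is constant.
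\end{proof}

Now fix a resolution $\rho:\widetilde X\to X$. Over $U$, the $\QQ$-line bundle $\rho^*\Theta_X$ carries the continuous metric $\|\cdot\|$ pulled back from $\cK_g$.

\begin{proposition}\label{prop:bounded}
Let $\|\cdot\|'$ be a singular metric on $\rho^*\Theta_X$ with semipositive curvature. Then $u=\log(\|\cdot\|/\|\cdot\|')$ is bounded on a dense Zariski open subset of $\widetilde X$.
\end{proposition}

\begin{proof}
Let $V'\subset\cX$ be the preimage of $V$ under the quasi-finite map $\cX\to\cK_Z$. Its complement has codimension at least two. Let $U'$ be a resolution of a component of $\rho^{-1}(U)\times_VV'$ that dominates both factors. Then $f':U'\to V'$ is proper and surjective, and on $U'$ the function $u+\psi\circ f'$ is locally plurisubharmonic.

Let $V''\subset V'$ be a dense Zariski open subset over which $f'$ is smooth, with fibres having $d$ connected components. By the maximum principle, $u$ is constant on each such component. Using local sections of $f'$, we see that these constants locally define $\psi$-plurisubharmonic functions $u_1,\dots,u_d$ on $V''$.

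The functions $\max_iu_i$ and $\frac1d\sum_iu_i$ are globally defined and $\psi$-plurisubharmonic on $V''$. By properness of $f'$ they are bounded above near each point of $V'$, so they extend to $V'$. They then extend across codimension two to $\cX$, and both are constant by Lemma~\ref{lem:rigid}. This bounds every $u_i$ from above and from below. Hence $u$ is bounded on the image of $f'^{-1}(V'')$ in $\widetilde X$, which contains a dense Zariski open subset.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\Effbar(X)$ is cut out by finitely many inequalities $\alpha_i\geq0$, with $\alpha_i\in N_1(X)$. By Proposition~\ref{prop:effective}, $\alpha_i\cdot\Theta_X\geq0$ for all $i$. If $\alpha_i\cdot\Theta_X=0$, the same proposition gives $\alpha_i\cdot\lambda_X\geq\kappa n\,\alpha_i\cdot B$ for all $n$, so $\alpha_i\cdot B=0$. Hence $\Theta_X-\varepsilon B$ satisfies all the inequalities for some rational $\varepsilon>0$, and is pseudo-effective.

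A pseudo-effective $\QQ$-line bundle on a smooth projective variety has a singular metric with semipositive curvature~\cite{Dem}. Take one on $\rho^*(\Theta_X-\varepsilon B)$ and multiply it by the singular metric defined by the effective divisor $\varepsilon\rho^*B$. This gives a semipositive metric $\|\cdot\|'$ on $\rho^*\Theta_X$ whose local weight near a general point of $B=\{t=0\}$ is at most $\varepsilon\log|t|+O(1)$. By \eqref{eq:growth} for $F_0$ and $F_1$, the local weight of $\|\cdot\|$ there is bounded. Hence $u\leq\varepsilon\log|t|+O(1)$, contradicting Proposition~\ref{prop:bounded}.

For the second statement, we show that the pseudo-effective class $\Theta_X$ is not in $\Eff(X)$. Suppose that $\Theta_X\equiv D$ for an effective $\RR$-divisor $D$. A general fibre of $\cK_Z\to Z$ meets the complement of $V$ in codimension at least two, so it contains a complete curve lying in $V$. Some complete curve in $U$ maps onto this one, and has positive degree on $\Theta_X$. Hence $D$ meets $U$. By the $\partial\bar\partial$-lemma there is a singular metric on $\rho^*\Theta_X$ whose curvature is the current of integration on $\rho^*D$. The corresponding function $u$ tends to $-\infty$ along $\rho^{-1}(D\cap U)$, which again contradicts Proposition~\ref{prop:bounded}.
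\end{proof}

\section{The Prym map and the trigonal construction}\label{sec:prym}

\subsection{Prym curves of genus four}

The space $\cR_4$ parameterises pairs $(C,\eta)$ of a smooth curve of genus four and a line bundle of order two. Its compactification $\Rbar_4$ is the normalisation of $\Mbar_4$ in the function field of $\cR_4$. It is projective with finite quotient singularities~\cite{FL}, and hence is $\QQ$-factorial and klt. We use two classical theorems.

\begin{theorem}[\cite{Bea,DS}, see {\cite[\S1.3]{Don}}]\label{thm:beauville}
The Prym map extends to a proper morphism $\mathcal P:\cR_4^{\mathrm a}\to\cA_3$ on the open subset $\cR_4^{\mathrm a}\subset\Rbar_4$ of allowable double covers.
\end{theorem}

The complement of $\cR_4^{\mathrm a}$ contains the boundary divisor $\Delta_0'$. Its general point is an \'etale double cover of an irreducible one-nodal curve which remains connected over the normalisation, and the Prym variety of such a cover is not compact.

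A general curve $C$ of genus four has two pencils of degree three. From $(C,\eta)$ and one of these pencils, the trigonal construction produces a curve $\Gamma$ of genus three with a line bundle $L$ of degree four, and $\mathcal P(C,\eta)\cong J\Gamma$. The other pencil produces $(\Gamma,\omega_\Gamma^2\otimes L^{-1})$.

\begin{theorem}[\cite{Rec74,Rec93}, see also \cite{BS} and {\cite[\S5]{LNR}}]\label{thm:recillas}
The assignment $(C,\eta)\mapsto(J\Gamma,\pm[L\otimes\omega_\Gamma^{-1}])$ is a birational map $f:\Rbar_4\dashrightarrow\cK_3$ with $p\circ f=\mathcal P$.
\end{theorem}

\subsection{Divisors on the universal Kummer threefold}

We do not need an explicit resolution of $f$, because rational curves on a Kummer variety do not move. This observation goes back to Pirola~\cite{Pir}.

\begin{lemma}\label{lem:kummer}
For any abelian variety $A$, the quotient $A/{\pm1}$ contains at most countably many rational curves.
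\end{lemma}

\begin{proof}
Otherwise a one-parameter family of rational curves sweeps out a uniruled surface $\Sigma\subset A/{\pm1}$. Some translation invariant $2$-form on $A$ is non-zero on the preimage of $\Sigma$. This form is invariant under $-1$, so it descends to a non-zero holomorphic $2$-form on a resolution of $\Sigma$. A uniruled surface has no such form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $W$ be the normalisation of the closure of the graph of $f$ in $\cR_4^{\mathrm a}\times_{\cA_3}\cK_3$. By Theorems~\ref{thm:beauville} and~\ref{thm:recillas}, the projections $\pi:W\to\cR_4^{\mathrm a}$ and $\pi':W\to\cK_3$ are proper and birational. Both targets are normal, so it is enough to show that no $\pi$-exceptional prime divisor $E'\subset W$ maps onto a divisor $E\subset\cK_3$.

Suppose that one does. The fibres of a projective birational morphism onto a klt variety are rationally chain connected~\cite{HMc}. Hence a general point of $E'$ lies on a rational curve contracted by $\pi$. As $(\pi,\pi')$ is finite, $\pi'$ does not contract this curve, and its image lies in a fibre of $p$. Thus a general point of $E$ lies on a rational curve contained in a fibre of $p$.

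The image $p(E)$ has codimension at most one in $\cA_3$, while the abelian threefolds with automorphisms other than $\pm1$ form a locus of codimension two. So for general $[A]\in p(E)$ the fibre of $p$ is $A/{\pm1}$. It meets $E$ in dimension at least two, and therefore contains uncountably many rational curves. This contradicts Lemma~\ref{lem:kummer}.
\end{proof}

\section{On the effective cone of $\Rbar_4$}\label{sec:cone}

\subsection{Polyhedrality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:criterion} with $g=3$, $Z=\cA_3$ and $f$ the Recillas map. Condition (1) is Theorem~\ref{thm:contraction}. For (2), take $B=\Delta_0'$. If $p\circ f$ sent its generic point into $\cA_3$, the valuative criterion for the proper map $\mathcal P$ would place that point in $\cR_4^{\mathrm a}$, which is not the case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
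Let $q:X\to\Rbar_4$ be finite and surjective. A class $D$ is pseudo-effective exactly when $q^*D$ is. So $\Effbar(\Rbar_4)$ is the preimage of $\Effbar(X)$ under a linear map, and $\Effbar(X)$ cannot be polyhedral. A Mori Dream Space has a polyhedral effective cone~\cite{HK}. Finally, for even $\ell$, multiplying the first basis vector of a level $\ell$ structure by $\ell/2$ gives a point of order two. This defines a finite morphism to $\Rbar_4$ from the normalisation of $\Mbar_4$ in the level $\ell$ cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
In each case $X$ is projective with at worst finite quotient singularities (see~\cite{Cap08} for $\overline P_{d,g}$), and it has a surjective morphism to $\Mbar_g$. Let $U$ be the preimage of $\cM_g$. A point of $U$ determines a smooth curve $C$ and a line bundle $L$ of degree $d$. For $\Mbar_{g,n}/S_n$ we take $d=n$ and $L=\mathcal O_C(p_1+\dots+p_n)$, and every line bundle of degree $n$ arises because $n\geq g$.

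Let $Z$ be the closure of the Jacobian locus, and let $V\subset\cK_Z$ be the open subset lying over Jacobians of smooth curves. Its complement has codimension at least two, since the decomposable points of $Z$ have dimension $3g-5$ for $g\geq3$. Define
\[
f:U\to V,\qquad(C,L)\mapsto\big(JC,\pm[L^{2g-2}\otimes\omega_C^{-d}]\big).
\]
This map is surjective. It is proper because $U$ is proper over $\cM_g$ and $\cM_g$ is proper over $p(V)$.

Let $B$ be a component of the preimage of the $\QQ$-Cartier divisor $\Delta_0\subset\Mbar_g$. Then $B$ is a prime divisor which is sent to the Satake boundary, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Orders of vanishing at the cusp}

It remains to show that the forms of Proposition~\ref{prop:det} attain the best possible exponent. We examine a form near a point where its norm is largest, as in the classical vanishing theorems for Siegel modular forms~\cite{Eic,PY}. The exponent arises from a lattice of rank $2g+1$.

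Fix $x\geq1$. Write a point of $\HH_g\times\CC^g$ as $\xi=(\tau,\tau a+b)$ with $(a,b)\in\RR^{2g}$. The expression $\bar z^tY^{-1}z$ is a positive definite quadratic form of determinant one in $(a,b)$. For a linear function $v$ of $(a,b)$, let $|v|_\xi$ be the dual norm. On the lattice $\ZZ^{2g}\oplus\ZZ$ of integral affine functions define
\[
Q_\xi(v,j)=|v|_\xi^2+x\,\big(v(a,b)+j\big)^2.
\]
This form has determinant $x$. By Minkowski's theorem, its minimum on non-zero vectors is at most
\[
H=\gamma_{2g+1}\,x^{1/(2g+1)},
\]
where $\gamma_{2g+1}$ is Hermite's constant.

The construction is equivariant for the Jacobi group. This group moves any $(v,j)$ with $v$ primitive to $(v_0,0)$, where $v_0(a,b)=a_1$. We put
\[
y(\xi)=|v_0|_\xi^{-2}=1/(Y^{-1})_{11}.
\]
Let $E_{11}$ be the elementary matrix. If $\im s=t>-y$, then $\tau+sE_{11}\in\HH_g$. Passing from $\tau$ to this matrix replaces $y$ by $y+t$ and multiplies $\det Y$ by $1+t/y$.

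\begin{proof}[Proof of Theorem~\ref{thm:order}]
For large $x$, the lower bound follows from Proposition~\ref{prop:det} by taking the largest $n$ with $Cn^{2g+1}\leq x$. For bounded $x$ it follows from the existence of a non-zero Siegel cusp form $\chi$.

For the upper bound we may assume that $x$ is large, as $\beta_g$ is non-decreasing. From now on $C$ denotes a positive constant depending only on $g$, which may change from line to line. Let $F'\neq0$ have weight $k'>0$ and index $m\leq xk'$. Put $F=F'\chi^{k'}$. Its weight $k$ is a fixed multiple of $k'$ and $\ord F\geq\ord F'$, so it suffices to bound $\ord F/k$.

On the Siegel fundamental domain, $Y$ is bounded below by a positive multiple of the identity. So \eqref{eq:fourier}, with $a,b\in[0,1]^g$, shows that $(\det Y)^{-k'/2}\|F'\|$ is bounded there. As $\chi$ is a cusp form, $\|F\|$ tends to zero at infinity on $\cK_g$. We scale $F$ so that $\|F\|$ has maximum $1$, attained at a point $\xi_0$.

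For a point $\xi$, put $\tau_s=\tau+sE_{11}$ and $\xi(s)=(\tau_s,\tau_sa+b)$, and set $G(s)=F(\xi(s))\,\e(m\,a^t\tau_sa)$. If $F(\xi)\neq0$ then, with $y=y(\xi)$,
\begin{equation}\label{eq:leaf}
\frac{\|F\|(\xi(s))}{\|F\|(\xi)}=\frac{|G(s)|}{|G(0)|}\Big(1+\frac{\im s}{y}\Big)^{k/2}.
\end{equation}
By \eqref{eq:fourier} and the factor $\chi^{k'}$, both $G(s)$ and $G(s)\e(-k's)$ are bounded on every closed half-plane contained in $\im s>-y$.

\smallskip
\emph{Step 1. If $\Lambda\geq0$ and $\|F\|(\xi)\geq\exp(-k\Lambda)$, then $|v|_\xi^{-2}\leq C(1+\Lambda)$ for all non-zero $v\in\ZZ^{2g}$.}

We may assume that $v=v_0$. Apply the Phragm\'en--Lindel\"of principle to $G(s)\e(-k's)$. It shows that the supremum of $|G|$ on the line $\im s=-y/2$ is at least $\exp(\pi k'y)|G(0)|$. Then \eqref{eq:leaf} gives $1\geq2^{-k/2}\exp(\pi k'y-k\Lambda)$, and the claim follows.

\smallskip
\emph{Step 2. There is a point $\xi_1$ with $\|F\|(\xi_1)\geq x^{-Ck}$ at which $Q_{\xi_1}$ has two independent shortest vectors.}

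Let $w=(v,j)$ be a shortest vector of $Q_{\xi_0}$. Since $x>H$ we have $v\neq0$, and we may assume that $v$ is a multiple of $v_0$. Put $y_0=y(\xi_0)$. Then $1/y_0\leq H$, and $y_0\leq C$ by Step 1.

Take $\xi=\xi_0$ in \eqref{eq:leaf}. Inside the half-plane $y_0+\im s>1/(2H)$, let $\Omega$ be the component of $\{|G|>\frac12|G(0)|\}$ containing $0$. The closure of $\Omega$ meets the boundary line of the half-plane. Otherwise the bounded function $G$ would have modulus $\frac12|G(0)|$ on all of $\partial\Omega$, contrary to the Phragm\'en--Lindel\"of principle.

Hence there is a path in $\Omega$ from $0$ to a point with $y_0+\im s<1/H$. At its end $Q_{\xi(s)}(w)>H$, so $w$ is no longer shortest. Let $\xi_1=\xi(s)$ for the last point $s$ of the path at which $w$ is shortest. By continuity, a vector other than $\pm w$ is also shortest at $\xi_1$. Finally, \eqref{eq:leaf} gives
\[
\|F\|(\xi_1)\geq\tfrac12(2Hy_0)^{-k/2}\geq x^{-Ck}.
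\]

\smallskip
\emph{Step 3. For each $\varepsilon>0$ there is a vector $(v,j)$ with $v$ primitive and $Q_{\xi_1}(v,j)\leq C_{g,\varepsilon}\,x^{\varepsilon}H$.}

Let $w_1=(v_1,j_1)$ and $w_2=(v_2,j_2)$ be independent shortest vectors at $\xi_1$. They form a basis of the lattice points in their plane, and this rank two lattice has determinant at most $H^2$. By Steps 1 and 2, $|v|^2_{\xi_1}\geq1/(C\log x)$ for all non-zero integral $v$.

If $v_1$ and $v_2$ were dependent, the rank two lattice would contain $(0,1)$ and have determinant at least $x/(C\log x)$. This exceeds $H^2$ for large $x$. So $v_1$ and $v_2$ are independent. Comparing areas, the index $I$ of $\ZZ v_1+\ZZ v_2$ in its saturation satisfies $I\leq CH\log x\leq Cx$.

We look for a primitive vector of the form $v_2+lv_1$. A prime not dividing $I$ divides no such vector. A prime $q$ dividing $I$ cannot divide both $v_1$ and $v_2$, because $w_1$ and $w_2$ are independent modulo $q$. So it excludes at most one class of $l$ modulo $q$.

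Let $\omega$ be the number of primes dividing $I$. By inclusion and exclusion, at least $2^{-\omega}l_0-2^\omega$ values of $l$ in $\{1,\dots,l_0\}$ are not excluded. Hence $v_2+lv_1$ is primitive for some $1\leq l\leq4^\omega+1$. We have $Q_{\xi_1}(w_2+lw_1)\leq(l+1)^2H$, and $2^\omega=O_\delta(I^\delta)$ for every $\delta>0$. This proves the claim.

\smallskip
\emph{Step 4. The bound on the order.}

Move the vector of Step 3 to $(v_0,0)$, and write $\xi_1=(\tau,z)$ and $Q=Q_{\xi_1}(v_0,0)=1/y+xa_1^2$. This time we keep $z$ fixed. The function $F(\tau+sE_{11},z)$ is a power series in $\e(s)$ that vanishes to order at least $\ord F$. By the Schwarz lemma there is an $s$ with $t=\im s=-1/(2Q)$ and
\[
|F(\tau+sE_{11},z)|\geq\exp(\pi\ord F/Q)\,|F(\tau,z)|.
\]
Passing from $(\tau,z)$ to $(\tau+sE_{11},z)$ multiplies $\det Y$ by $1+t/y\geq\frac12$. It increases $m\psi$ by
\[
\frac{2\pi m|t|a_1^2}{1+t/y}\leq\frac{2\pi kxa_1^2}{Q}\leq2\pi k.
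\]
As $\|F\|\leq1$ everywhere, we obtain
\[
1\geq\exp(\pi\ord F/Q)\,2^{-k/2}\exp(-2\pi k)\,x^{-Ck}.
\]
Hence $\ord F/k\leq CQ\log x$. Together with Step 3, and since $\varepsilon$ is arbitrary, this proves the upper bound.
\end{proof}

\begin{thebibliography}{BBHJ}

\bibitem[Bea]{Bea} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977).

\bibitem[BBHJ]{BBHJ} A. M. Botero, J. I. Burgos Gil, D. Holmes and R. de Jong, \emph{Rings of Siegel--Jacobi forms of bounded relative index are not finitely generated}, Duke Math. J. 173 (2024).

\bibitem[Bra]{Bra} L. Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[BS]{BS} N. Bruin and E. C. Sert\"oz, \emph{Prym varieties of genus four curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Cap94]{Cap94} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994).

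\bibitem[Cap08]{Cap08} L. Caporaso, \emph{N\'eron models and compactified Picard schemes over the moduli stack of stable curves}, Amer. J. Math. 130 (2008).

\bibitem[CLTU]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023).

\bibitem[Cat]{Cat} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus 4}, Lecture Notes in Math. 1008, Springer, 1983.

\bibitem[CC]{CC} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\Mbar_{1,n}$}, Math. Ann. 359 (2014).

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992.

\bibitem[Don]{Don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992).

\bibitem[DS]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981).

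\bibitem[Eic]{Eic} M. Eichler, \emph{\"Uber die Anzahl der linear unabh\"angigen Siegelschen Modulformen von gegebenem Gewicht}, Math. Ann. 213 (1975).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FL]{FL} G. Farkas and K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010).

\bibitem[HMc]{HMc} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[HM]{HM82} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, Handbook of Moduli II, International Press, 2013.

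\bibitem[LNR]{LNR} M. Lahoz, J. C. Naranjo and A. Rojas, \emph{Geometry of Prym semicanonical pencils and an application to cubic threefolds}, arXiv:2106.08683.

\bibitem[Lau]{Lau} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque 198--200 (1991).

\bibitem[LW]{LW} J. Li and H. Wang, \emph{On the vanishing order of Jacobi forms at infinity}, arXiv:2506.16083.

\bibitem[MW]{MW} D. Masser and G. W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. 64 (1981).

\bibitem[Mok]{Mok} N. Mok, \emph{Aspects of K\"ahler geometry on arithmetic varieties}, Proc. Sympos. Pure Math. 52 (1991).

\bibitem[Mul21]{Mul21} S. Mullane, \emph{Non-polyhedral effective cones from the moduli space of curves}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Mul25]{Mul25} S. Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of pointed stable curves}, preprint, 2025.

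\bibitem[Phi]{Phi} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).

\bibitem[Pir]{Pir} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989).

\bibitem[PY]{PY} C. Poor and D. Yuen, \emph{Linear dependence among Siegel modular forms}, Math. Ann. 318 (2000).

\bibitem[Rec74]{Rec74} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974).

\bibitem[Rec93]{Rec93} S. Recillas, \emph{Symmetric cubic surfaces and curves of genus 3 and 4}, Boll. Un. Mat. Ital. B 7 (1993).

\bibitem[SSV]{SSV} N. Sibony, A. Soldatenkov and M. Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, preprint, 2023.

\bibitem[Zie]{Zie} C. Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg 59 (1989).

\end{thebibliography}

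\end{document}
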